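\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\normal}{\trianglelefteq}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\centerline{\Large\bf Sylow subgroups and a conjecture on $B$-groups}\vspace{1cm}\par
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract:} Bouc proved that a finite solvable group $G$ is nilpotent as soon as its largest quotient $B$-group $\beta(G)$ is. This note gives a short proof, which starts from the definition of $\beta(G)$ and counts Sylow subgroups. The same argument settles Bouc's conjecture that the solvability assumption can be dropped. A variant proves Th\'evenaz's conjecture that $G$ is solvable whenever $\beta(G)$ is.\vspace{2ex}\par}
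{\footnotesize {\bf AMS Subject classification:} 19A22, 20D20, 20D30, 20J15.\vspace{2ex}\par}

\section{Introduction}
The biset subfunctors of the Burnside functor in characteristic $0$ are classified in terms of certain finite groups, the \emph{$B$-groups} (see Chapter~5 of~\cite{book}). Among the quotients of a finite group $G$ which are $B$-groups, there is a largest one, written $\beta(G)$, and one would like to know which properties of $\beta(G)$ lift to $G$. Say that $G$ is \emph{cyclic modulo} a prime $p$ when $G/O_p(G)$ is cyclic. Baumann~\cite{baumann} deduced the following from a theorem of Conlon:

\begin{theorem}[Baumann]\label{baumann}
A finite group $G$ such that $\beta(G)$ is cyclic modulo $p$ is itself cyclic modulo $p$.
\end{theorem}

This led Bouc~\cite{conj} to the following statement:

\begin{conjA}
For finite groups $G$, the nilpotency of $G$ is equivalent to the nilpotency of $\beta(G)$.
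\end{conjA}

The main theorem of~\cite{conj} (Theorem~3.1 there) is the case where $G$ is solvable. Its proof is an induction on $|G|$. The universal property of $\beta(G)$, coprime action and the Schur--Zassenhaus theorem reduce the question to a semidirect product, which is recognized as a $B$-group through a formula involving the number of complements of a minimal normal subgroup. This last step is close to a lemma of Baumann (see Lemma~2.1 of~\cite{simple}).

The same paper records Th\'evenaz's analogous conjecture for solvability. Xu and Zhang~\cite{xz} proved both conjectures for groups in which some non-abelian simple group, outside certain families of Lie type, occurs exactly once as a composition factor. I know of no earlier proof of either conjecture in general.

The proof of Bouc's theorem given here is a single computation with the sum that defines $\beta(G)$. It needs no minimal counterexample, no result on complements, and no theorem on $B$-groups or Burnside rings. Its ingredients are Sylow's theorems, the Frattini argument, and one elementary identity for the M\"obius function.

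Section~2 contains the definitions and this identity, and Section~3 the proof. In Section~4, which the proof does not depend on, I show that the method also gives both conjectures and Theorem~\ref{baumann}.

\section{$B$-groups}
All groups are finite. The Fitting subgroup of $G$ is denoted by $F(G)$, and the set of its Sylow $p$-subgroups by $\Syl_p(G)$. The M\"obius function $\mu$ of the poset of subgroups of $G$ satisfies $\mu(G,G)=1$ and
\[\sum_{Z\le X\le G}\mu(X,G)=0\quad\text{for every proper subgroup $Z$ of $G$.}\]

\begin{definition}
For $N\normal G$, put
\[m_{G,N}=\frac1{|G|}\sum_{\substack{X\le G\\ XN=G}}|X|\,\mu(X,G).\]
One calls $G$ a \emph{$B$-group} when $N=\un$ is the only normal subgroup with $m_{G,N}\neq0$.
\end{definition}

\begin{notation}
The group $\beta(G)$ is $G/N$, where $N$ is maximal among the normal subgroups with $m_{G,N}\ne0$.
\end{notation}

Its isomorphism type is independent of the choice of $N$ (\cite{book}, Section~5.4). The argument of Section~3 applies to any choice.

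The identity mentioned in the introduction is a form of Weisner's theorem~\cite{weisner}:

\begin{lemma}\label{weisner}
Let $H$ be a proper subgroup of $G$, and let $h$ be a rational-valued function on the set of subgroups of $H$. Then
\[\sum_{X\le G}\mu(X,G)\,h(X\cap H)=0.\]
\end{lemma}

\begin{proof}
Define numbers $c(Y)$ recursively, for $Y\le H$, by $h(Y)=\sum_{Z\le Y}c(Z)$. The sum becomes $\sum_{Z\le H}c(Z)\sum_{Z\le X\le G}\mu(X,G)$, and each inner sum is zero because $Z\ne G$.
\end{proof}

\section{The solvable case of Conjecture A}

\begin{theorem}[Bouc]\label{main}
A finite solvable group $G$ is nilpotent exactly when $\beta(G)$ is nilpotent.
\end{theorem}

\begin{proof}
Quotients of nilpotent groups are nilpotent, which gives one implication. If $G$ is not nilpotent, choose a maximal normal subgroup $M$ containing $F(G)$. As $G$ is solvable, $M$ has prime index $p$, and it contains $O_p(G)$. Since $\beta(G)=G/N$ with $m_{G,N}\neq0$, the next proposition shows that $\beta(G)$ is not nilpotent.
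\end{proof}

\begin{proposition}\label{vanishing}
Let $G$ be a finite group having a normal subgroup $M$ of prime index $p$ which contains $O_p(G)$. Then $m_{G,N}=0$ for every $N\normal G$ such that $G/N$ is nilpotent.
\end{proposition}

\begin{proof}
For $X\le G$, set
\[f(X)=\begin{cases}|X|&\text{if }XN=G,\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad g(X)=f(X)-f(X\cap M).\]
By Lemma~\ref{weisner} with $H=M$, we have $|G|\,m_{G,N}=\sum_{X\le G}\mu(X,G)\,g(X)$.

Put $R=M\cap N$, so that $G/R$ is nilpotent. The ratio $g(X)/|X|$ depends only on $XR$, since this is true of $XN$, of $(X\cap M)N=(XR\cap M)N$, and of $|X:X\cap M|=|XM:M|$. Let $P\in\Syl_p(X)$. As $X/(X\cap R)$ is nilpotent, $P(X\cap R)$ is normal in $X$, and the Frattini argument gives $XR=N_X(P)R$. Therefore $g(X)=|X:N_X(P)|\,g\big(N_X(P)\big)$. Now $|X:N_X(P)|$ is the number of Sylow $p$-subgroups of $X$, so
\[g(X)=\sum_{P\in\Syl_p(X)}g\big(N_X(P)\big).\]
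Exchanging the order of summation, we obtain
\[|G|\,m_{G,N}=\sum_{P}\ \sum_{\substack{X\le G\\ P\in\Syl_p(X)}}\mu(X,G)\,g\big(X\cap N_G(P)\big),\]
where $P$ runs through all $p$-subgroups of $G$. Each inner sum is zero:
\begin{itemize}
\item Suppose $P\normal G$. Then $P\le M$. If $P\in\Syl_p(X)$, then $X=P(X\cap M)\le M$, so $g\big(X\cap N_G(P)\big)=g(X)=0$.
\item Suppose that $H=N_G(P)$ is a proper subgroup of $G$. Since normalizers grow in $p$-groups, $P\in\Syl_p(X)$ if and only if $P\in\Syl_p(X\cap H)$. So Lemma~\ref{weisner} applies, with $h(Y)=g(Y)$ if $P\in\Syl_p(Y)$, and $h(Y)=0$ otherwise.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The point of the proof is that being a Sylow subgroup can be tested inside the normalizer. This classical fact also underlies Steinberg's proof~\cite{steinberg} of Symonds' theorem~\cite{symonds} that the orbit space of the $p$-subgroup complex is contractible. That proof, and the cancellation of chains of $p$-subgroups in the work of Kn\"orr and Robinson~\cite{kr}, suggested the argument above. Here Lemma~\ref{weisner} makes chains unnecessary.
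\end{remark}

\section{Comments}
From now on I use the universal property of $\beta(G)$ (\cite{book}, Theorem~5.4.11): \emph{$\beta(G)$ is a $B$-group, and every $B$-group which is a quotient of $G$ is isomorphic to a quotient of $\beta(G)$.} In particular, $\beta(G/S)$ is a quotient of $\beta(G)$ for all $S\normal G$. The following fact is also well known:

\begin{lemma}\label{cyclic}
If $G/N$ is cyclic and $m_{G,N}\ne0$, then $G$ is cyclic.
\end{lemma}

\begin{proof}
Let $C$ be a coset of $N$ which generates $G/N$. Then $X\cap C$ has $|X|/|G:N|$ elements if $XN=G$, and is empty otherwise. Hence
\[|N|\,m_{G,N}=\sum_{x\in C}\ \sum_{\langle x\rangle\le X\le G}\mu(X,G),\]
which is the number of $x\in C$ such that $\langle x\rangle=G$.
\end{proof}

Solvability served in Section~3 only to ensure that $M$ has prime index, and it is easily removed:

\begin{theorem}\label{A}
Conjecture A is true for all finite groups.
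\end{theorem}

\begin{proof}
Suppose that $\beta(G)$ is nilpotent and that $G$ is not. Choose a maximal normal subgroup $M$ containing $F(G)$. By Proposition~\ref{vanishing}, the simple group $G/M$ does not have prime order, so it is non-abelian. It is a $B$-group by Lemma~\ref{cyclic}, hence a quotient of the nilpotent group $\beta(G)$. This is a contradiction.
\end{proof}

Counting the Sylow subgroups of a normal subgroup of $X$, in place of those of $X$, gives information on an arbitrary quotient $G/N$:

\begin{proposition}\label{lift}
If $m_{G,N}\ne0$, then $O_p(G/N)=O_p(G)N/N$ for every prime $p$.
\end{proposition}

\begin{proof}
Write $O_p(G/N)=K/N$, and let $f$ be as in the proof of Proposition~\ref{vanishing}. Let $X\le G$ and $P\in\Syl_p(X\cap K)$. Then $X\cap K=P(X\cap N)$ is normal in $X$. So $X\cap K$ has $|X:N_X(P)|$ Sylow $p$-subgroups, and $XN=N_X(P)N$ by the Frattini argument. Thus $f(X)=\sum_{P\in\Syl_p(X\cap K)}f\big(N_X(P)\big)$, and
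\[|G|\,m_{G,N}=\sum_{P}\ \sum_{\substack{X\le G\\ P\in\Syl_p(X\cap K)}}\mu(X,G)\,f\big(X\cap N_G(P)\big).\]
The condition $P\in\Syl_p(X\cap K)$ is equivalent to $P\in\Syl_p\big(X\cap N_G(P)\cap K\big)$. By Lemma~\ref{weisner}, the inner sum is therefore zero unless $P\normal G$. As $m_{G,N}\neq0$, there exist $P\normal G$ and $X\le G$ with $P\in\Syl_p(X\cap K)$ and $XN=G$. Then $K=(X\cap K)N=PN\le O_p(G)N$. The opposite inclusion is clear.
\end{proof}

\begin{remark}
If $N$ lies in the Frattini subgroup $\Phi(G)$, then $m_{G,N}=1$. So Proposition~\ref{lift} extends the equality $F\big(G/\Phi(G)\big)=F(G)/\Phi(G)$ of Gasch\"utz~\cite{gaschutz}.
\end{remark}

\begin{theorem}[Th\'evenaz's conjecture]\label{T}
A finite group $G$ is solvable exactly when $\beta(G)$ is solvable.
\end{theorem}

\begin{proof}
One implication is clear. Assume that $\beta(G)$ is solvable, and let $\overline G$ be the quotient of $G$ by its largest solvable normal subgroup. Then $\beta(\overline G)$ is solvable. For every prime $p$ we have $O_p(\overline G)=\un$, hence $O_p\big(\beta(\overline G)\big)=\un$ by Proposition~\ref{lift}. Thus $\beta(\overline G)=\un$. By Lemma~\ref{cyclic}, $\overline G$ is cyclic, so $G$ is solvable.
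\end{proof}

\begin{remark}
Theorem~\ref{baumann} follows in the same way, without Conlon's theorem. Assume that $\beta(G)$ is cyclic modulo $p$, and put $\overline G=G/O_p(G)$. Then $\beta(\overline G)$ is cyclic modulo $p$, and $O_p\big(\beta(\overline G)\big)=\un$ by Proposition~\ref{lift}. So $\beta(\overline G)$ is cyclic, and Lemma~\ref{cyclic} shows that $\overline G$ is cyclic.
\end{remark}

Finally, Bouc showed that Conjecture A is equivalent to a statement on the Burnside functor $B$, his Conjecture~B (\cite{conj}, Theorem~4.1). This is the nilpotent case of the next result. For completeness, here is his deduction, rewritten in terms of the numbers of fixed points $|u^H|$, for $u\in B(G)$ and $H\le G$.

\begin{corollary}
Let $\mathcal C$ be the class of nilpotent groups, or the class of solvable groups. Let $L(G)$ consist of the elements of $B(G)$ which restrict to zero on all subgroups of $G$ lying in $\mathcal C$. Then $L$ is a biset subfunctor of~$B$.
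\end{corollary}

\begin{proof}
An element $u$ lies in $L(G)$ if and only if $|u^H|=0$ for all subgroups $H$ in $\mathcal C$. If $v$ comes from $u$ by restriction, induction, inflation or an isomorphism, then $|v^H|$ is a sum of numbers $|u^{H'}|$, with $H'$ isomorphic to a quotient of $H$. So only deflation needs attention. For $N\normal G$ and $N\le K\le G$, I claim that
\[\big|(\Def^G_{G/N}u)^{K/N}\big|=\frac1{|K|}\sum_{\substack{H\le K\\ HN=K}}|H|\,m_{H,H\cap N}\,|u^H|.\]
By restriction to $K$ and linearity, we may take $K=G$ and $u=G/X$. With $f$ as above, the left side is $f(X)/|X|$. The number $w(H)=\sum_{Y\le H}\mu(Y,H)f(Y)$ is $|H|\,m_{H,H\cap N}$ if $HN=G$, and $0$ otherwise. By M\"obius inversion, the right side is then
\[\frac1{|G|}\sum_{aX\in G/X}\ \sum_{H\le aXa^{-1}}w(H)=\frac{|G:X|}{|G|}\,f(X)=\frac{f(X)}{|X|},\]
which proves the claim.

Now let $u\in L(G)$ and $K/N\in\mathcal C$. If $HN=K$ and $m_{H,H\cap N}\ne0$, then $\beta(H)$ is a quotient of $H/(H\cap N)\cong K/N$. So $H\in\mathcal C$, by Theorem~\ref{A} or Theorem~\ref{T}, and $|u^H|=0$. Hence $\Def^G_{G/N}u\in L(G/N)$.
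\end{proof}

\end{document}
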